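# Exact multilinear duality and sharp factorisation for Brascamp–Lieb joints

Claude

*Autonomous unpublished manuscript*

**Abstract.** Carbery and Tang proved a duality theorem for positive multilinear operators under a structural hypothesis, and deduced a factorisation theorem for joints of lines. We strengthen both results. We give a necessary and sufficient condition for the duality on general measure spaces, and show that no structural hypothesis is needed for kernels of finite rank. We then construct, over any field, one factorisation that serves all varieties of all dimensions and all Brascamp–Lieb configurations of tangent spaces, with optimal constants. This gives a Brascamp–Lieb joints theorem, which extends the hypergraph joints theorem of Chao and Yu from coordinate configurations to arbitrary ones.

## 1. Previous work and new results

### 1.1 Duality

Let $(\Omega,\mu)$ be $\sigma$-finite, let $\mathcal Y=\mathcal Y_1\times\dots\times\mathcal Y_d$ be a product of normed lattices, and let $1\le q<\infty$. Let $T$ be a positive multilinear map from $\mathcal Y$ to the measurable functions on $\Omega$. Consider the inequality
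$$\|T(f)^{1/d}\|_q\le A\prod_j\|f_j\|^{1/d}\qquad(f\ge0).\tag{1}$$
Say that $T$ *factorises with constant $C$* if, for each $M\ge0$ with $\|M\|_{q'}=1$, there are positive linear maps $R_j:\mathcal Y_j\to L^1(\mu)$ of norm at most $C$ such that $M^dT(f)\le\prod_jR_jf_j$ a.e. for every $f\ge0$.

Carbery, Hänninen and Valdimarsson [CHV] showed that (1) implies factorisation when $T$ is a product of linear operators. Carbery and Tang [CT, Theorems 1 and 2] obtain the constant $AB$ under a *structural hypothesis*: for a dense set of $f\ge0$ there are positive linear maps $S_j$ with
$$T(h)\le\prod_j S_jh_j\ \text{ for all }h\ge0,\qquad \prod_j S_jf_j\le B^dT(f).$$
They give the proof for finite spaces. They leave open the necessity of the hypothesis, and its validity for higher-dimensional planes and for Euclidean tubes.

For $f\ge0$ define the lattice supremum
$$\tau(f)=\operatorname{ess\,sup}\Big\{\sum_{k=1}^rT(h^k)^{1/d}:\ r\ge1,\ h^k\in\mathcal Y_+,\ \sum_kh^k\le f\Big\}.$$
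If all the $\mathcal Y_j$ coincide, define $\tau_{\rm sym}(f)$ for $0\le f\in\mathcal Y_1$ in the same way, with the constraint $\frac1d\sum_{k,j}h^k_j\le f$.

**Theorem 1.** *$T$ factorises with constant $C$ if and only if $\|\tau(f)\|_q\le C\prod_j\|f_j\|^{1/d}$ for all $f\ge0$. When the $\mathcal Y_j$ coincide, it does so with $R_1=\dots=R_d$ if and only if $\|\tau_{\rm sym}(f)\|_q\le C\|f\|$ for all $f\geq 0$.*

This implies both duality theorems of [CT] in full generality (see §2).

**Theorem 2.** *Let $\mathcal Y_j$ be lattices of functions on countable sets, and let*
$$T(f)(x)=\sum_y|\kappa(x,y)|\prod_jf_j(y_j),$$
*where $\kappa$ takes values in a field with an absolute value, possibly trivial. Suppose that for each $x$ and each $j<d$, the functions $y_j\mapsto\kappa(x,y)$ span a space of dimension at most $r_j$. Then (1) implies that $T$ factorises with constant $(r_1\cdots r_{d-1})^{1/d}A$. This constant is optimal.*

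Wedge products are linear in Plücker coordinates. Theorem 2 therefore covers discrete families of $k_j$-planes in any $\mathbb F^n$, and of Euclidean tubes and slabs, with $r_j=\binom n{k_j}$.

### 1.2 Factorisation and joints

Let $\mathbb F$ be any field and let $V=\mathbb F^n$. The best previous results known to us are the following.

- Factorisation holds for lines [CT], using Zhang's multijoints theorem [Z]. Tang [T] proved it for flats whose directions form a direct sum.
- Tidor, Yu and Zhao [TYZ] bounded the joints of varieties whose tangent spaces form a direct sum. Chao and Yu [CY1] found a multiplicity for which the constant is optimal.
- Chao and Yu [CY2] treated flats that, at each joint, are coordinate subspaces for a common basis. For each finite configuration, hypergraph and set of exponents, they obtain a factorisation [CY2, §3] and a joints bound. The constant is optimal for exact fractional covers.

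General Brascamp–Lieb configurations have been treated for neighbourhoods of real varieties; see [ZK] and its references. Those estimates depend on quantitative transversality.

A *variety* is a reduced closed subscheme $Z\subset\mathbb A^n_{\mathbb F}$ of pure dimension $k$. We write $Z^\circ$ for its smooth $\mathbb F$-points. Let $H_Z(D)$ be the dimension of the space of polynomials of degree at most $D$ modulo the ideal of $Z$. Then $H_Z(D)/D^k\to\deg Z/k!$.

A *weighted flag* $w$ consists of a complete flag $0=F_0\subset\dots\subset F_n=V$ and weights $0<b_1\le\dots\le b_n$. It assigns to each subspace $U$ the volume
$$w(U)=\prod_i b_i^{\dim(U\cap F_i)-\dim(U\cap F_{i-1})}.$$

**Theorem 3 (universal factorisation).** *Let $m:\mathbb F^n\to[0,\infty)$ satisfy $\sum_x m(x)=1$. There are weighted flags $w_x$, for $x\in\operatorname{supp}m$, such that $w_x(V)=m(x)$ and, for every $k$ and every $k$-dimensional variety $Z$,*
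$$\sum_{x\in Z^\circ\cap\operatorname{supp}m}w_x(T_xZ)\le\frac{(n!)^{k/n}}{k!}\deg Z.\tag{2}$$
*If $\mathbb F$ is infinite, the constant is optimal for each $k$ separately, even for flats.*

To see why this is a factorisation, put $\gamma_i=\log(b_{i+1}/b_i)\ge0$ for $i<n$, and $\gamma_n=-\log b_n$. Summation by parts gives
$$-\log w(U)=\sum_{i=1}^n\gamma_i\dim(U\cap F_i).\tag{3}$$
Let $\sigma_1,\dots,\sigma_d>0$ have sum $\sigma$. The discrete Brascamp–Lieb condition on subspaces $T_1,\dots,T_d$ is
$$\dim E\le\sum_j\sigma_j\dim\big((E+T_j)/T_j\big)\quad\text{for all subspaces }E\subset V.\tag{BL}$$
Equivalently, $\sum_j\sigma_j\dim(E\cap T_j)\le(\sigma-1)\dim E$. By (3), it implies
$$w(V)^{\sigma-1}\le\prod_jw(T_j)^{\sigma_j},\tag{4}$$
provided that $b_n\le1$ or that (BL) is an equality at $E=V$.

Taking $\sigma_j=1/(d-1)$ recovers the factorisations of [CT] and [T]. For coordinate configurations of flats, our constants agree with those of [CY2]. What is new is the flag structure, through which one choice of $w_x$ works for all varieties, exponents and configurations.

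For the application, let $\mathcal Z_j$ be a finite multiset of $k_j$-dimensional varieties, of total degree $\deg\mathcal Z_j$. Let $\mathcal T_j(x)$ be the multiset of spaces $T_xZ$ with $Z\in\mathcal Z_j$ and $x\in Z^\circ$. Call $x$ a *joint* if some tuple in $\prod_j\mathcal T_j(x)$ satisfies (BL). Its multiplicity is
$$\eta(x)=\inf_s\prod_j\Big(\sum_{U\in\mathcal T_j(x)}s(U)\Big)^{\sigma_j}.$$
The infimum is over positive functions $s$ on subspaces such that $\prod_js(T_j)^{\sigma_j}\ge1$ for all those tuples. This definition adapts the Fremlin norm used in [ZK].

We always have $\eta(x)\ge1$. If all the $\sigma_j$ are equal and $N(x)$ tuples satisfy (BL) at $x$, then $\eta(x)\ge N(x)^{\sigma_1}$.

**Theorem 4 (Brascamp–Lieb joints).** *Over every field,*
$$\sum_{x\text{ a joint}}\eta(x)\le(n!)^{\sigma-1}\prod_j\Big(\frac{\deg\mathcal Z_j}{k_j!}\Big)^{\sigma_j}.$$

For example, four generic 2-dimensional subspaces of $\mathbb F^5$ satisfy (BL) with $\sigma_j=5/12$. Indeed, subspaces of dimension $1,2,3,4$ meet them in total dimension at most $1,3,4,6$. So $N$ two-planes in $\mathbb F^5$ have $O(N^{5/3})$ such fourfold points, and grids in $\mathbb Q^5$ attain this exponent. No three of the four planes are coordinate planes for a common basis, so this configuration lies outside [TYZ] and [CY2].

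The main step towards Theorem 3 is a Brascamp–Lieb inequality for dimensions of commutative algebras (§3). We convert it into a weighted flag in §4, and apply it to spaces of polynomials constructed in §5.

## 2. Duality

**Proof of Theorem 1.** If $T$ factorises, Hölder's inequality gives
$$M\sum_kT(h^k)^{1/d}\le\prod_j\Big(\sum_kR_jh^k_j\Big)^{1/d}\le\prod_j(R_jf_j)^{1/d}.$$
Take the supremum over decompositions, integrate, and take the supremum over $M$. This gives the bound on $\tau$.

Conversely, assume that bound and fix $M$. The map $\tau$ is monotone, superadditive and positively homogeneous. On simple functions $F:\Omega\to\mathcal Y$ define
$$\rho(F)=\frac Cd\sum_j\Big\|\sup_xF_j(x)^+\Big\|,\qquad \Psi(F)=\sum_f\int_{\{F=f\}}M\tau(f)\,d\mu\quad(F\ge0).$$
Then $\rho$ is sublinear, while $\Psi$ is superadditive and positively homogeneous. Monotonicity, Hölder and AM–GM give $\Psi\le\rho$.

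The functional $F\mapsto\inf_{G\ge0}\big(\rho(F+G)-\Psi(G)\big)$ is sublinear, and is at least $-\rho(-F)$. By Hahn–Banach it dominates a linear functional $\Lambda$. Thus $\Lambda\le\rho$ everywhere, and $\Lambda\ge\Psi$ on the positive cone.

For $0\le g\in\mathcal Y_j$ put $\lambda_{j,g}(E)=d\,\Lambda(\mathbf 1_Eg)$, with $g$ placed in the $j$th slot. This is a nonnegative finitely additive measure of mass at most $C\|g\|$.

Every bounded nonnegative finitely additive measure $\lambda$ has a largest minorant of the form $u\,d\mu$, and $\lambda\mapsto u$ is additive and positively homogeneous. This is the Yosida–Hewitt decomposition [YH], also used in [CHV], followed by the Lebesgue decomposition. Let $R_jg$ be the function $u$ belonging to $\lambda_{j,g}$, and extend $R_j$ linearly. Then $R_j$ is positive and $\|R_j\|\le C$.

For $f\ge0$ and every measurable $E$ we have $d\int_EMT(f)^{1/d}\le\sum_j\lambda_{j,f_j}(E)$. Hence
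$$MT(f)^{1/d}\le\frac1d\sum_jR_jf_j\quad\text{a.e.}$$
Replace $f_j$ by $t_jf_j$, where the $t_j$ are positive rationals with product $1$, and take the infimum. This gives $M^dT(f)\le\prod_jR_jf_j$.

In the symmetric case, use $\mathcal Y_1$-valued simple functions and $\rho(F)=C\|\sup_x F(x)^+\|$. The same argument gives a map $R$ with $M\tau_{\rm sym}(f)\le Rf$. Take $f=\frac1d\sum_j t_jh_j$ and optimise in $t$. The converse follows from AM–GM. ∎

**Deduction of the theorems of [CT].** Under the structural hypothesis, $\tau(f)\le\prod_j(S_jf_j)^{1/d}\le BT(f)^{1/d}$ on a dense subset of the positive cone.

For general $f\ge0$, choose $f^{(i)}$ in that subset converging geometrically to $f$, and put $e_i=|f-f^{(i)}|$. If $\sum_k h^k\le f$, then $\sum_k(h^k-e_i)^+\le f^{(i)}$. By (1) and multilinearity, $T((h^k-e_i)^+)\to T(h^k)$ a.e. Therefore $\tau(f)\le\liminf_i\tau(f^{(i)})$, and Fatou's lemma gives the condition of Theorem 1 with $C=AB$.

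The symmetric case is the same, with $e_i=d|f-f^{(i)}|$. There the diagonal bound implies (1) with constant $dA$, which suffices for the convergence.

**Proof of Theorem 2.** By Theorem 1 it is enough to show that $\tau(f)^d\le r_1\cdots r_{d-1}T(f)$. Fix $x$ and a decomposition $\sum_k h^k\le f$. By monotone convergence we may assume that the underlying sets are finite and that each $f_j$ is strictly positive.

For $j<d$, give the $j$th function space the norm $\|\phi\|=\sum|\phi|f_j$. As in Auerbach's lemma, choose a basis $(\phi_i)$ that maximises the bounded quantity $|\det(\phi_i)|/\prod_i\|\phi_i\|$ to within a factor $1+\varepsilon$. If $\phi=\sum_i c_i\phi_i$, replacing $\phi_i$ by $\phi$ shows that $|c_i|\,\|\phi_i\|\le(1+\varepsilon)\|\phi\|$. Hence
$$|\phi|\le s_j\|\phi\|,\qquad\text{where } s_j=(1+\varepsilon)\sum_i\frac{|\phi_i|}{\|\phi_i\|}\ \text{ and }\ \sum s_jf_j\le(1+\varepsilon)r_j.$$
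Applying this in the first $d-1$ variables gives
$$|\kappa(x,y)|\le\prod_{j=1}^ds_j(y_j),\qquad s_d(y_d)=\sum_{y_1,\dots,y_{d-1}}|\kappa(x,y)|\prod_{j<d}f_j(y_j).$$
Since $\sum s_df_d=T(f)(x)$, Hölder's inequality and $\varepsilon\to0$ prove the claim.

For optimality, let $\Omega$ be a point and use $\ell^\infty$ norms. Let $y_j\in\{1,\dots,r_j\}$ for $j<d$, let $y_d$ range over the product of these sets, and let $\kappa$ be the indicator of $y_d=(y_1,\dots,y_{d-1})$. With $r=\prod_{j<d}r_j$ we have $A=r^{1/d}$. Splitting each $f_j\equiv1$ evenly among the $r$ tuples in the support of $\kappa$ gives $\tau(f)\ge r^{2/d}$. ∎

## 3. A Brascamp–Lieb inequality for commutative algebras

In §§3–4 all vector spaces are finite-dimensional, and $|X|$ denotes $\dim X$.

A *system on $V$* is a commutative unital $\mathbb F$-algebra $A$ with unital subalgebras $A_U$, indexed by the subspaces $U\subset V$, such that
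$$A_0=\mathbb F,\qquad A_V=A,\qquad A_{U+U'}=A_UA_{U'}.$$
Products denote linear spans of products. For a subspace $X$ of an $A$-module $H$, write $U\cdot X=A_UX$. For $X\neq0$ put
$$\beta_U(X)=\min_{0\ne X'\subset X}\frac{|U\cdot X'|}{|X'|}.$$
The algebras $A_U^{\otimes N}$ form a system acting on $H^{\otimes N}$, for which we use the same notation.

**Theorem 5.** *Suppose that subspaces $V_1,\dots,V_d\subset V$ and exponents $p_j\ge0$ satisfy*
$$\sum_jp_j\,|(V_j+E)/E|\ge|V/E|\quad\text{for all subspaces }E\subset V.\tag{5}$$
*Then for every system, every module $H$ and every nonzero subspace $X\subset H$,*
$$\beta_V(X)\le\prod_jK_j^{p_j},\qquad\text{where }K_j=\frac{|V_j\cdot X|}{|X|}.$$
*In particular, taking $H=A$ and $X=\mathbb F1$, we have $|A|\le\prod_j|A_{V_j}|^{p_j}$.*

The statement was suggested by the entropy inequalities for bosonic systems in [DT]. The proof uses the critical-subspace induction of [BCCT, CDKSY], a linear form of Petridis's method [P] (compare [L]), and tensor powers.

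### 3.1 Three lemmas

Call $X$ *$(U,t)$-tame* if $|U\cdot X|-|U\cdot X'|\le t\,|X/X'|$ for all subspaces $X'\subset X$.

**Lemma 6.** *Fix $U$ and $t>0$.*

(a) *Sums of tame subspaces are tame, and so are their images under $A_U$-linear maps. In particular, if $X$ is tame then so is $U'\cdot X$, for every $U'$.*

(b) *Every $Y\subset H$ has a largest tame subspace $Y_t$. It increases with $t$, equals $0$ for $t<1$, and equals $Y$ for $t\ge|H|$. It minimises $|U\cdot Z|+t|Y/Z|$ over subspaces $Z\subset Y$.*

(c) *A subspace attaining the minimum $\beta_U(X)$ is $(U,\beta_U(X))$-tame.*

*Proof.* (a) If $X$ is tame and $Z$ is any subspace, then
$$|U\cdot(X+Z)|-|U\cdot Z|\le|U\cdot X|-|U\cdot(X\cap Z)|\le t\,|(X+Z)/Z|.$$
Applying this twice handles sums.

For an image $\bar X$ and a subspace $\bar X'\subset\bar X$, let $X'\subset X$ be the preimage of $\bar X'$. Then $|X/X'|=|\bar X/\bar X'|$, and $U\cdot\bar X/U\cdot\bar X'$ is a quotient of $U\cdot X/U\cdot X'$. Finally, multiplication by an element of $A$ is $A_U$-linear, so $U'\cdot X$ is a sum of such images.

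(b) The subspace $Y_t$ exists by (a), and the statements about its dependence on $t$ are immediate. Any minimiser $Z$ is tame, so it lies in $Y_t$. Tameness of $Y_t$ then shows that $Y_t$ is also a minimiser.

(c) This is immediate from minimality. ∎

A *weighted space* $Y$ is a space with a basis whose elements carry positive weights. Let $Y_{\le s}$ be the span of the basis vectors of weight at most $s$. For $Z\subset Y$ define
$$c(Y\mid Z)=\int_0^\infty|Y/(Z+Y_{\le s})|\,ds.$$
Tensor products carry product weights. An unweighted space is given all weights $1$, so that $c(X\mid X')=|X/X'|$.

**Lemma 7.**

(a) *$\beta_U(X^{\otimes N})\ge\beta_U(X)^N$.*

(b) *Suppose $Y=U\cdot X$ is weighted and $c(Y\mid U\cdot X')\le K|X/X'|$ for all $X'\subset X$. Then for all $S\subset X^{\otimes N}$,*
$$c(Y^{\otimes N}\mid U\cdot S)\le K^N|X^{\otimes N}/S|.$$

*Proof.* Let $G$ have a basis $g_1,g_2,\dots$ with weights $v_1\le v_2\le\cdots$. Let $S\subset X\otimes G$, where $X$ is unweighted and $A$ acts on the first factor only. Put
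$$S_i=\{x\in X:\ x\otimes g_i\in S+X\otimes\langle g_1,\dots,g_{i-1}\rangle\}.$$
Then $|S|=\sum_i|S_i|$ and $c(X\otimes G\mid S)=\sum_iv_i|X/S_i|$.

The corresponding $i$th piece of $U\cdot S$ contains $U\cdot S_i$. Hence $|U\cdot S|\ge\beta_U(X)|S|$. Similarly, the $i$th piece of $U\cdot S+(Y\otimes G)_{\le s}$ contains $U\cdot S_i+Y_{\le s/v_i}$. Hence
$$c(Y\otimes G\mid U\cdot S)\le\sum_iv_i\,c(Y\mid U\cdot S_i)\le K\,c(X\otimes G\mid S).$$
Apply these inequalities to the $N$ factors one at a time, taking $G$ to be the product of the other factors. ∎

**Lemma 8.** *Suppose Theorem 5 holds for the datum $(V,V_j,p_j)$. If $X$ is $(V_j,t_j)$-tame for every $j$, then $|V\cdot X|\le|X|\prod_jt_j^{p_j}$.*

*Proof.* We induct on $|X|$. If $X\neq0$, then $K_j\le t_j$, so some nonzero $X'\subset X$ has $|V\cdot X'|\le|X'|\prod_jt_j^{p_j}$. The image of $X$ in $H/V\cdot X'$ has dimension at most $|X/X'|$, and it is tame by Lemma 6(a). Apply the inductive hypothesis to this image and add the two bounds. ∎

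### 3.2 Proof of Theorem 5

We induct on $\dim V$; the case $V=0$ is trivial. Condition (5) consists of finitely many distinct linear inequalities in $p$, and $K_j\ge1$. So we may assume that $p$ is a vertex of the polyhedron defined by (5) and $p\ge0$.

Suppose first that (5) is strict for all $E\ne0,V$. Then at most one $p_j$ is nonzero. Testing $E=V_j$ and $E=0$ gives $V_j=V$ and $p_j\ge1$, and the conclusion is trivial.

Otherwise (5) is an equality at some $E=U\ne0,V$. Choose a complement $U'$ of $U$, and put
$$U_j=V_j\cap U,\qquad U_j'=(V_j+U)\cap U'.$$
The datum $(U',U'_j,p_j)$ satisfies (5), as one sees by taking $E\supset U$. So does $(U,U_j,p_j)$: subtract the equality at $U$ from the inequality at $E\subset U$. By induction, the theorem holds for both data.

Let $L$ be the least integer with $2^{L-2}\ge|H|$, and let $\mathcal D=\{\frac12,1,2,\dots,2^{L-2}\}$. This set has $L$ elements. Put $K_j'=2dLK_j$.

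**Step 1: choosing a regular subspace.** For $X'\subset X$ define
$$\phi_{j,t}(X')=\min_{Z\subset U_j\cdot X'}\big(|V_j\cdot Z|+t\,|(U_j\cdot X')/Z|\big),\qquad\Phi(X')=\sum_j\sum_{t\in\mathcal D}\frac{\phi_{j,t}(X')}{K_j}.$$
Since $\phi_{j,t}(X)\le|V_j\cdot X|$, we have $\Phi(X)\le dL|X|$. Choose a nonzero $X_1\subset X$ minimising $\Phi(X_1)/|X_1|$. Then
$$\Phi(X_1)-\Phi(X')\le dL\,|X_1/X'|\qquad(X'\subset X_1).\tag{6}$$

Let $Y_j=U_j\cdot X_1$, and let $Y_{j,t}$ be its largest $(V_j,t)$-tame subspace. By Lemma 6(b), $Y_{j,t}$ attains the minimum $\phi_{j,t}(X_1)$. Testing $\phi_{j,t}(X')$ with $Z=Y_{j,t}\cap U_j\cdot X'$ gives
$$\phi_{j,t}(X_1)-\phi_{j,t}(X')\ge t\,|Y_j/(U_j\cdot X'+Y_{j,t})|\ge0.$$
Give $Y_j$ weights in $\mathcal D$ so that $(Y_j)_{\le t}=Y_{j,t}$ for $t\in\mathcal D$. By (6), for all $X'\subset X_1$,
$$c(Y_j\mid U_j\cdot X')\le2\sum_{t\in\mathcal D}t\,|Y_j/(U_j\cdot X'+Y_{j,t})|\le K_j'\,|X_1/X'|.\tag{7}$$

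**Step 2: a level-set estimate.** Let $Y=U\cdot X_1$, and let $Y^b$ be its largest $(V,b)$-tame subspace. We claim that
$$b\,|Y/Y^b|\le|X_1|\prod_j(K'_j)^{p_j}.\tag{8}$$

Let $Q$ be the image of $Y$ in $H/V\cdot Y^b$. By Lemma 6(b), $|V\cdot Z|-|V\cdot Y^b|\ge b|Z/Y^b|$ whenever $Y^b\subset Z\subset Y$. Hence $Q\cong Y/Y^b$. We may assume $Q\ne0$, and the same inequality gives $\beta_V(Q)\ge b$.

Let $G_{j,t}\subset Q$ be the image of $U\cdot Y_{j,t}$. These spaces increase from $0$ to $Q$ as $t$ runs through $\mathcal D$. They are $A_U$-invariant, and they are $(V_j,t)$-tame by Lemma 6(a). For each $j$ they define a weighting of $Q$. Let $a_j$ be the geometric mean of its $|Q|$ weights.

Fix $\varepsilon>0$, put $s_j^\pm=(a_je^{\pm\varepsilon})^N$, and define the $A_U^{\otimes N}$-invariant spaces
$$G_j^\pm=\sum_{t_1\cdots t_N\le s_j^\pm}G_{j,t_1}\otimes\dots\otimes G_{j,t_N}\subset Q^{\otimes N}.$$
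Apply the law of large numbers to the logarithm of the weight of a uniformly random basis tensor. For large $N$ it gives
$$|G_j^-|\le\frac{|Q|^N}{2d},\qquad|Q^{\otimes N}/G_j^+|\le\frac{|Q|^N}{2d}.$$

*An upper bound for $b$.* Count dimensions in a basis adapted to the filtration $(V_j\cdot G_{j,t})_t$. With each $t_i$ ranging over $\mathcal D\setminus\{\frac12\}$, tameness gives
$$|V_j\cdot G_j^+|=\sum_{t_1\cdots t_N\le s_j^+}\prod_i|V_j\cdot G_{j,t_i}/V_j\cdot G_{j,t_i/2}|\le\sum_{t_1\cdots t_N\le s_j^+}\prod_it_i|G_{j,t_i}/G_{j,t_i/2}|\le s_j^+|Q|^N.$$
The space $Z=\bigcap_jG_j^+$ has dimension at least $|Q|^N/2$. Also
$$U_j'\cdot Z\subset(V_j+U)\cdot G_j^+=V_j\cdot G_j^+.$$
The theorem for $U'$ therefore gives $\beta_{U'}(Z)\le\prod_j(2s_j^+)^{p_j}$.

Let $Z'$ attain $\beta_{U'}(Z)$. By Lemma 6(c) and (a), the space $Z''=U\cdot Z'\subset Q^{\otimes N}$ is $(U',\beta_{U'}(Z))$-tame. Moreover $V\cdot Z''=U'\cdot Z''$. By Lemma 7(a),
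$$b^N\le\frac{|V\cdot Z''|}{|Z''|}\le\beta_{U'}(Z)\le\prod_j(2s_j^+)^{p_j}.$$
Take $N$th roots, and let $N\to\infty$ and then $\varepsilon\to0$. We obtain
$$b\le\prod_ja_j^{p_j}.\tag{9}$$

*An upper bound for $|Q|$.* The $A_U^{\otimes N}$-module $Q'=Q^{\otimes N}/\sum_jG_j^-$ has dimension at least $|Q|^N/2$. It is generated by the image $\bar X$ of $X_1^{\otimes N}$. The map $Y^{\otimes N}\to Q'$ kills $(Y_j^{\otimes N})_{\le s_j^-}$.

Let $\bar X'\subset\bar X$, and let $S\subset X_1^{\otimes N}$ be its preimage. The integrand defining $c$ is nonincreasing, so (7) and Lemma 7(b) give
$$|U_j\cdot\bar X/U_j\cdot\bar X'|\le\Big|Y_j^{\otimes N}\big/\big(U_j\cdot S+(Y_j^{\otimes N})_{\le s_j^-}\big)\Big|\le\frac{c(Y_j^{\otimes N}\mid U_j\cdot S)}{s_j^-}\le\frac{(K'_j)^N}{s_j^-}\,|\bar X/\bar X'|.$$
Thus $\bar X$ is $(U_j,(K_j')^N/s_j^-)$-tame. Lemma 8 for $U$ gives
$$\tfrac12|Q|^N\le|X_1|^N\prod_j\big((K_j')^N/s_j^-\big)^{p_j}.$$
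In the limit, $|Q|\le|X_1|\prod_j(K'_j/a_j)^{p_j}$. Multiplying by (9) proves (8).

**Step 3: summing and removing the logarithms.** We have $V\cdot X_1=V\cdot Y$. By tameness and (8),
$$|V\cdot X_1|\le\sum_{b\in\mathcal D}2b\,|Y^{2b}/Y^b|\le2L|X_1|\prod_j(K_j')^{p_j}.$$
So $\beta_V(X)\le2L\prod_j(2dLK_j)^{p_j}$, for every system and every module.

Apply this bound to $X^{\otimes N}\subset H^{\otimes N}$. Then $K_j$ becomes $K_j^N$, while $L=O(N)$. Use Lemma 7(a), take $N$th roots and let $N\to\infty$. This proves Theorem 5. ∎

## 4. From algebras to weighted flags

**Lemma 9.** *Let $(w_s)$ be a family of weighted flags with weights in a fixed compact subinterval of $(0,\infty)$, and let $\omega$ be an ultrafilter on the index set. There is a weighted flag $w$, whose weights are the $\omega$-limits of those of $w_s$, such that $w(U)\le\lim_\omega w_s(U)$ for every $U$. Equality holds for $U=V$.*

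*Proof.* Represent the flags by bases $g_s\in GL_n(\mathbb F)$. The Zariski topology is Noetherian. So there is a minimal closed set $\mathcal C\subset GL_n(\mathbb F)$ that contains $g_s$ for $\omega$-almost all $s$. Take the flag $F$ of any element of $\mathcal C$.

Given $U$, the dimensions $r_i=\dim(U\cap F_i^s)$ are constant for $\omega$-almost all $s$. The conditions $\dim(U\cap F_i)\ge r_i$ are closed, so by minimality they hold throughout $\mathcal C$. Now use (3), in which $\gamma_i\geq0$ for $i<n$. ∎

The next statement is an analogue of the box theorem of Bollobás and Thomason [BT]. Passing from a dual linear program to a flag is an idea used in [DR].

**Proposition 10.** *For every system on $V$ there is a weighted flag $w$ with $w(V)=|A|$ and $w(U)\le|A_U|$ for all $U$.*

*Proof.* First fix finitely many subspaces $V_1,\dots,V_d$, including $V$. By Theorem 5, the minimum of $\sum_jp_j\log|A_{V_j}|$ subject to (5) and $p\ge0$ equals $\log|A|$. Linear programming duality gives a finitely supported function $y\ge0$ on the subspaces $E\ne V$ such that
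$$\sum_Ey_E|V/E|=\log|A|,\qquad\sum_Ey_E|(V_j+E)/E|\le\log|A_{V_j}|\quad\text{for all }j.$$
Among all such $y$, maximise $\sum_Ey_E|V/E|^2$. The maximum exists because these sums depend only on the masses that $y$ gives to finitely many numerical types of $E$, and those masses range over a compact set.

Suppose $E$ and $E'$ are incomparable members of the support. Move a small mass from each of them to $E\cap E'$ and $E+E'$, discarding any mass placed on $V$. The constraints persist, since $E\mapsto|V/E|$ is modular and $E\mapsto|V_j+E|-|E|$ is submodular. The maximised sum strictly increases, which is a contradiction.

So the support lies in a complete flag $(F_i)$. Put $\log b_i=\sum_{l<i}y_{F_l}$. Then $1\le b_1\le\dots\le b_n\le|A|$, and
$$\log w(U)=\sum_ly_{F_l}\,|(U+F_l)/F_l|.$$
This flag works for $V_1,\dots,V_d$.

Finally, index these flags by the finite families of subspaces. Apply Lemma 9 with an ultrafilter for which each subspace belongs to almost all families. ∎

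Hasse derivatives are defined by $f(z+u)=\sum_\xi u^\xi\,\partial^\xi f(z)$. For a space $W$ of polynomials on $V$, let $W|_U$ be the space of their restrictions to $U$, regarded as formal polynomials.

**Corollary 11.** *Let $W\neq0$ be a finite-dimensional space of polynomials on $V$ that is closed under Hasse derivatives. There is a weighted flag $w$ with $w(V)=\dim W$ and $w(U)\le\dim W|_U$ for all $U$.*

*Proof.* The translation $\theta_uf(z)=f(z+u)$ is a polynomial in $u$ with coefficients in $\operatorname{End}W$. Let $A_U$ be the span of the coefficients of its restriction to $u\in U$. The polynomial identity $\theta_u\theta_{u'}=\theta_{u+u'}$ shows that the $A_U$ form a system.

The dimension of $A_U$ is the rank of the tensor $\theta|_U\in\mathbb F[U]\otimes\operatorname{End}W$. It therefore equals the dimension of the span of the polynomials $u\mapsto\ell(\theta_uf)$ on $U$, for $f\in W$ and $\ell\in W^*$. The functionals $f\mapsto\partial^\xi f(0)$ span $W^*$, so this span is $W|_U$. Apply Proposition 10. ∎

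## 5. Distributing polynomials among points

We use the handicaps of Yu and Zhao [YZ], and their monotonicity and continuity as in [TYZ]. We apply them once, in the ambient space, without reference to any family of varieties.

Let $P_D$ be the space of polynomials of degree at most $D$. Put $N_D=\dim P_D=\binom{D+n}n$ and $\Delta_D=N_D-N_{D-1}$.

**Proposition 12.** *Let $m$ be as in Theorem 3, and let $D\ge1$. There are spaces $W_x\subset P_D$, closed under Hasse derivatives, such that for every point $x$ and every variety $Z$,*
$$\dim W_x\ge m(x)N_D-\Delta_D,\qquad\sum_{x\in Z^\circ}\dim W_x|_{T_xZ}\le H_Z(D).$$

*Proof.* The set $J=\{x:m(x)N_D>\Delta_D\}$ is finite. Put $W_x=0$ outside $J$, and assume that $J\neq\emptyset$.

Choose real numbers $(\alpha_x)_{x\in J}$ that are distinct modulo $1$, and define
$$v(f)=\min_{x\in J}(\operatorname{ord}_xf-\alpha_x).$$
For $f\ne0$ the minimum is attained at a unique point. For an integer $r\ge0$, consider the linear map on $\{f\in P_D:v(f)\ge r-\alpha_x\}$ that takes $f$ to the degree-$r$ part of $f(x+\cdot)$. Let $W_{x,r}$ be its image, and let $W_x=W_x(\alpha,D)=\bigoplus_rW_{x,r}$.

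The kernel of this map is $\{f\in P_D:v(f)>r-\alpha_x\}$. So the $W_{x,r}$ are the successive quotients of a filtration of $P_D$, and
$$\sum_{x\in J}\dim W_x=N_D.\tag{10}$$

*Derivatives.* Differentiation by $\partial^\xi$ lowers every order of vanishing by at most $|\xi|$. Hence $v(\partial^\xi f)\ge v(f)-|\xi|$, and so $\partial^\xi W_{x,r}\subset W_{x,r-|\xi|}$, where $W_{x,s}=0$ for $s<0$.

*Varieties.* For each $x\in Z^\circ\cap J$ and each $r$, choose polynomials with $v(f)=r-\alpha_x$ whose degree-$r$ parts at $x$ restrict to a basis of $W_{x,r}|_{T_xZ}$. Let $g$ be a nontrivial linear combination of all the chosen polynomials. Let $r-\alpha_x$ be the least value of $v$ among those with nonzero coefficient.

The terms with larger values of $v$ vanish to order greater than $r$ at $x$. So the lowest-degree part of $g$ at $x$ has nonzero restriction to $T_xZ$. At a smooth point, $T_xZ$ is the tangent cone, so $g$ is not in the ideal of $Z$. The chosen polynomials are therefore independent modulo that ideal. This proves the second inequality, for every $\alpha$.

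*Balancing.* Let $\alpha'$ be obtained from $\alpha$ by raising $\alpha_x$ by $1$. For $y\ne x$,
$$W_y(\alpha,D-1)\subset W_y(\alpha',D)\subset W_y(\alpha,D).$$
The second inclusion is immediate. For the first, multiply by an affine function equal to $0$ at $x$ and to $1$ at $y$. By (10) in degrees $D$ and $D-1$, the spaces $W_y$ with $y\neq x$ lose at most $\Delta_D$ dimensions in total. Hence $W_x$ gains at most $\Delta_D$.

Now raise $\alpha_x$ by $1$, one point at a time, as long as some $x$ has $\dim W_x<m(x)N_D-\Delta_D$. Once a point $x$ has been raised, it satisfies $\dim W_x<m(x)N_D$ at all later times.

If the process never stopped, some $\alpha_x$ would tend to infinity. Since $\operatorname{ord}_xf\le D$ for nonzero $f\in P_D$, each point $y$ that is never raised would eventually have $W_y=0$. Then every $y\in J$ would satisfy $\dim W_y<m(y)N_D$, contradicting (10). So the process stops, and the first inequality holds. ∎

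## 6. Proofs of Theorems 3 and 4

**Proof of Theorem 3.** Fix $x\in\operatorname{supp}m$. For large $D$, the space $W_x$ of Proposition 12 is nonzero. Apply Corollary 11 to it and divide all the weights by $D$. This gives a weighted flag $w_{x,D}$ with
$$w_{x,D}(V)\ge\frac{m(x)}{n!}-o(1),\qquad w_{x,D}(U)\le D^{-\dim U}\dim W_x|_U.$$
Taking $U$ to be a line outside $F_{n-1}$ shows that the largest weight is at most $(D+1)/D$. The lower bound on the product then keeps all the weights away from $0$.

Apply Lemma 9 as $D\to\infty$, using the same nonprincipal ultrafilter for every $x$. Scale the limiting weights down if necessary. We obtain weighted flags $\tilde w_x$, with all weights at most $1$, such that
$$\tilde w_x(V)=\frac{m(x)}{n!},\qquad\sum_{x\in Z^\circ\cap\operatorname{supp}m}\tilde w_x(T_xZ)\le\lim_{D\to\infty}\frac{H_Z(D)}{D^k}=\frac{\deg Z}{k!}.\tag{11}$$
The inequality holds for every finite partial sum, and hence for the whole sum. Multiplying the weights by $(n!)^{1/n}$ gives (2).

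For optimality, suppose that (2) holds for $k$-flats with some constant $C$. Take $s$ hyperplanes in general position, and let $m$ be uniform on their $\binom sn$ vertices. The $k$-flats of the arrangement through a vertex have as directions the $\binom nk$ coordinate subspaces $V_I$ of some basis.

Any subspace $E$ projects injectively onto some set $S$ of $\dim E$ coordinates, and then $\dim(E\cap V_I)\le\#(I\cap S)$. Hence
$$\sum_I\dim(E\cap V_I)\le\binom{n-1}{k-1}\dim E,$$
with equality at $E=V$. By (3), the geometric mean of the numbers $w_x(V_I)$ is at least $m(x)^{k/n}$. Summing over the $\binom s{n-k}$ flats of dimension $k$ and using AM–GM gives
$$C\binom s{n-k}\ge\binom sn\binom nk\binom sn^{-k/n}.$$
Letting $s\to\infty$ yields $C\ge(n!)^{k/n}/k!$. ∎

**Proof of Theorem 4.** Let $J$ be any nonempty finite set of joints. Put $\Sigma=\sum_{x\in J}\eta(x)$, and let $m=\eta/\Sigma$ on $J$ and $m=0$ elsewhere. Take the flags in (11), and set
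$$G_j(x)=\sum_{U\in\mathcal T_j(x)}\tilde w_x(U).$$
Then $\sum_{x\in J}G_j(x)\le\deg\mathcal Z_j/k_j!$.

The weights of $\tilde w_x$ are at most $1$, so (4) applies. It shows that $s=(m(x)/n!)^{-(\sigma-1)/\sigma}\,\tilde w_x$ is admissible in the definition of $\eta(x)$. Therefore
$$\prod_jG_j(x)^{\sigma_j}\ge\eta(x)\Big(\frac{m(x)}{n!}\Big)^{\sigma-1}=\frac{\Sigma\,m(x)^\sigma}{(n!)^{\sigma-1}}.$$
Take $\sigma$th roots, sum over $x\in J$, and apply Hölder's inequality:
$$\Big(\frac{\Sigma}{(n!)^{\sigma-1}}\Big)^{1/\sigma}\le\prod_j\Big(\frac{\deg\mathcal Z_j}{k_j!}\Big)^{\sigma_j/\sigma}.$$
Since $J$ was arbitrary, the theorem follows. ∎
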